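\documentclass[a4paper,twoside,11pt,leqno]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\caO}{{\mathcal O}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\fQ}{{\mathfrak Q}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\nr}{{\rm nr}}
\newcommand{\N}{{\rm N}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\supsetsim}{\stackrel{\supset}{\sim}}
\DeclareMathOperator{\Gal}{G}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
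\numberwithin{equation}{section}

\begin{document}

\title{Auxiliary primes and realization of local extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ivanov's theorem on the realization of local extensions by solvable global ones whose ramification is confined to a set containing an almost Chebotarev set. The proof writes down the required id\`ele class characters explicitly, with two auxiliary primes for each. It uses only Kummer theory, class field theory and the classical theorem of Chebotarev.
\end{abstract}

\section{Introduction}

The purpose of this paper is to prove the main theorem of \cite{Iv} by a direct construction. We first state the theorem, and then explain the construction and its relation to earlier work.

\subsection*{The realization theorem}

Let $K$ be a number field and $\fc$ a full class of finite groups, i.e., a class closed under subgroups, quotients and extensions. Given sets $S,R$ of primes of $K$, we write $K_S^R(\fc)$ for the largest pro-$\fc$-extension of $K$ in which only primes of $S$ ramify and all primes of $R$ split completely. The largest pro-$\fc$-extension and the largest unramified extension of a completion $K_\fp$ are denoted by $K_\fp(\fc)$ and $K_\fp^{\nr}$. If $\ell$ is a rational prime or $\infty$, then $\fc_{\leq \ell}$ is the full class generated by the groups $\bZ/p\bZ$ with $p \leq \ell$. Its members are the solvable groups whose order has no prime factor larger than $\ell$.

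\begin{thm}[Ivanov, \cite{Iv} Theorem 1.1]\label{thm:main}
Let $M/K$ be a finite Galois extension of number fields and $\sigma \in \Gal_{M/K}$. Let $S$ be a set of primes of $K$ which contains the Chebotarev set $P_{M/K}(\sigma)$ up to a set of Dirichlet density zero, and let $R \subseteq S$ be finite. Then, for all $\ell \leq \infty$ and all primes $\fp$ of $K$,
\[
(K_S^R(\fc_{\leq \ell}))_\fp =
\begin{cases}
K_\fp(\fc_{\leq \ell}) & \text{if } \fp \in S \sm R, \\
K_\fp(\fc_{\leq \ell}) \cap K_\fp^{\nr} & \text{if } \fp \notin S, \\
K_\fp & \text{if } \fp \in R.
\end{cases}
\]
For $\ell = \infty$ the first two fields on the right are $\overline{K_\fp}$ and $K_\fp^{\nr}$, local Galois groups being solvable.
\end{thm}

The case where $S$ has density one is \cite{NSW} 9.4.3. The only earlier proof of the general case known to us is that of \cite{Iv}. It treats one rational prime $p$ at a time and has two branches. If a certain stability condition holds at $p$, it invokes the Grunwald--Wang theorem for stable sets from \cite{IvSt}. Otherwise it passes by Poitou--Tate duality to Shafarevich--Tate groups, builds an infinite tower of metabelian extensions, and controls the isotypic components of these groups along the tower. For the main bound it develops a new kind of density. None of these tools is needed below.

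\subsection*{Two auxiliary primes}

There are two obstacles to realizing a local character $\chi$ of order $p$ over $K$ itself. First, the primes of $S$ may all have norm $\not\equiv 1 \bmod p$, so that they carry no tamely ramified characters of order $p$. Second, reciprocity imposes relations. For example, no real quadratic field is ramified at $3$ and otherwise only at primes $\equiv 1 \bmod 4$.

Both obstacles disappear over a suitable finite extension $E/K$ with an automorphism $\tau$ of order $2(p-1)$. We spread $\chi$ over a free $\tau$-orbit of primes of $E$ by forming
\[ \psi = (1 + g + \dots + g^{p-2})(1-t)\chi, \]
where $g = (\sigma,\tau^2)$ and $t = (1,\tau)$ in $\Gal_{M/K} \times \Gal_{E/K}$. On the relevant group of units, $\psi$ turns out to be the difference of the $p$-th power residue symbols at two primes above $S$. This yields the global character we want (Proposition \ref{prop:two}). The factor $1-t$ comes from a commutator, and the other factor from raising a Frobenius element to the power $p-1$. The computation is the same for all $p$ and all $\sigma$.

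Several ideas in the proof are borrowed. From \cite{Iv} Section 5.2 we take the enlargement of $M$ and $R$, and the induction on $p$ which supplies an auxiliary cyclic extension. Pairing $\sigma$ with an automorphism of that extension is also Ivanov's idea (\cite{Iv} Sections 5.3 and 5.7). Selecting ramified primes by their Frobenius elements in a Kummer extension is the method of governing fields; see Gras and Munnier \cite{GM}, and Hajir, Maire and Ramakrishna \cite{HMR} for a simplified treatment. Computing a power of Frobenius as a norm is familiar from the choice of Kolyvagin primes (\cite{Gr} \S 9), and auxiliary primes are used in pairs by Khare, Larsen and Ramakrishna \cite{KLR}. Our contribution is the explicit character of Proposition \ref{prop:two}, which replaces the passage to the limit in both branches of Ivanov's proof. The method needs an infinite supply of primes and says nothing about finite sets $S$, for which see Chenevier and Clozel \cite{CC}.

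\subsection*{Notation}

Algebraic extensions of $K$ lie in a fixed algebraic closure $\overline{K}$. We write $\Gal_{L/K}$ for a Galois group and put $\Gal_L := \Gal_{\overline{K}/L}$. Primes may be archimedean, and $\bC/\bR$ counts as ramified. (The opposite convention amounts to adding the archimedean primes to $S$.) For each prime $\fp$ of $K$ we fix an embedding $\overline{K} \hookrightarrow \overline{K_\fp}$ and put $L_\fp := LK_\fp$. If $T$ is a set of primes of $K$, then $T_L$ is the set of primes of $L$ above $T$; we drop the index when speaking of splitting and ramification. The absolute norm of a finite prime $\fq$ is $\N\fq$. The set $P_{M/K}(\sigma)$ consists of the finite primes of $K$ which are unramified in $M$ and whose Frobenius class contains $\sigma$. The hypothesis on $S$ in the theorem is abbreviated $S \supsetsim P_{M/K}(\sigma)$. We use the notation $K_S^R(\fc)$ also when $R \not\subseteq S$.

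\subsection*{Outline of the paper}

Section \ref{sec:recall} states the classical facts we use. Section \ref{sec:two} contains the construction, and Section \ref{sec:real} deduces Theorem \ref{thm:main} from it.

\section{Characters and residue symbols}\label{sec:recall}

Fix a rational prime $p$ and a finite Galois extension $E/K$. Call a finite set $T$ of primes of $K$ \emph{large} if it contains the archimedean and the $p$-adic primes, and the finite primes in $T_E$ generate the class group of $E$. Every finite set is contained in a large one. For large $T$ put
\[ J := \prod_{v \in T_E} E_v^{\ast} \times \prod_{v \notin T_E} \caO_v^{\ast}, \qquad U := E^{\ast} \cap J, \]
\[ \widehat{J} := \Hom_{\rm cont}(J,\mu_p), \qquad \widehat{U} := \Hom(U,\mu_p). \]
The group $U$ of $T_E$-units is finitely generated, so $\widehat{U}$ is finite. We write $\widehat{J}$ and $\widehat{U}$ additively, and let $\Gal_K$ act on both by $(\gamma\phi)(x) = \gamma(\phi(\gamma^{-1}x))$. Restriction from $J$ to $U$ is equivariant. The component of $\phi \in \widehat{J}$ at $v$ is denoted by $\phi_v$. If $\phi$ is supported at $v$, i.e., all its other components vanish, then $\gamma\phi$ is supported at $\gamma v$.

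\medskip\noindent
(A) \emph{Class field theory} (\cite{Ne} Chapter VI, \S\S 5--6). As $T$ is large, $J/U$ is the id\`ele class group of $E$. Hence a non-zero $\phi \in \widehat{J}$ with $\phi|_U = 0$ defines a cyclic extension of $E$ of degree $p$. Its completion above $v \in T_E$ is the abelian extension of $E_v$ with norm group $\ker(\phi_v)$. A prime $v \notin T_E$ ramifies in it if and only if $\phi_v \neq 0$.

\medskip\noindent
(B) \emph{Kummer theory} (\cite{Ne} Chapter IV, \S 3). The homomorphism
\[ \kappa \colon \Gal_{E(\mu_p)} \rightarrow \widehat{U}, \qquad \kappa(\rho)(u) = \rho(\sqrt[p]{u})/\sqrt[p]{u}, \]
satisfies $\kappa(\gamma\rho\gamma^{-1}) = \gamma\kappa(\rho)$ for all $\gamma \in \Gal_K$. It is surjective, because $U/U^p$ injects into $E(\mu_p)^{\ast}/E(\mu_p)^{\ast p}$. To see this injectivity, take norms to $E$ and use that $[E(\mu_p):E]$ is prime to $p$ and that $U \cap E^{\ast p} = U^p$.

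\medskip\noindent
(C) \emph{Residue symbols.} Let $\fq \notin T_E$ be a prime of $E$ with $\N\fq \equiv 1 \bmod p$, and let $\fQ$ be a prime of $\overline{K}$ above it. The congruence
\[ \theta(x) \equiv x_\fq^{(\N\fq-1)/p} \bmod \fQ \]
defines a non-zero $\theta \in \widehat{J}$ supported at $\fq$. If $\rho \in \Gal_{E(\mu_p)}$ induces the Frobenius of $\fQ$ in the extension $E(\mu_p,\sqrt[p]{U})/E$, then $\theta|_U = \kappa(\rho)$. Indeed, for $y^p = u \in U$ we have $\rho(y)/y \equiv y^{\N\fq-1} = u^{(\N\fq-1)/p} \bmod \fQ$.

\medskip\noindent
(D) \emph{Chebotarev's theorem} (\cite{Ne} Chapter VII, 13.4). Let $S \supsetsim P_{M/K}(\sigma)$, let $N/K$ be a finite Galois extension containing $M$, and let $\gamma \in \Gal_{N/K}$ be a lift of $\sigma$. Then $P_{N/K}(\gamma)$ is a subset of $P_{M/K}(\sigma)$ of positive density, so it contains infinitely many primes of $S$.

\section{Cyclic extensions with two auxiliary primes}\label{sec:two}

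In this section $p$ is a rational prime, and $M/K$ and $E/K$ are finite Galois extensions with
\[ \mu_p \subseteq M \qquad \text{and} \qquad M \cap E = K. \]
Further, $S \supsetsim P_{M/K}(\sigma)$, the set $R$ is finite, and $\fp \notin R$ is a prime of $K$. Let $\fP$ be the prime of $E$ above $\fp$ given by the fixed embedding.

\begin{prop}\label{prop:two}
Assume that $\Gal_{E/K}$ contains an element $\tau$ of order $2(p-1)$ such that the primes $\tau^i\fP$, $0 \leq i < 2(p-1)$, are distinct. Let $Z/E_\fp$ be cyclic of degree $p$. Then there is a cyclic extension $E'/E$ of degree $p$ with $E'_\fp = Z$ which is completely split in $R$ and unramified outside $\fp$ and two primes of $S$. If $Z/E_\fp$ is unramified, then $E'/E$ is also unramified at all primes above $\fp$.
\end{prop}

\begin{proof}
Choose a large set $T \supseteq R \cup \{\fp\}$. By local class field theory there is a $\chi \in \widehat{J}$, supported at $\fP$, such that $\ker(\chi_\fP)$ is the norm group of $Z/E_\fp$. Since $M \cap E = K$, there are $g,t \in \Gal_K$ with
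\[ g|_M = \sigma, \quad g|_E = \tau^2, \qquad t|_M = 1, \quad t|_E = \tau. \]
Put
\[ \psi := (1 + g + \dots + g^{p-2})(1-t)\chi \in \widehat{J}. \]
The terms $g^i\chi$ and $g^i t\chi$ are supported at $\tau^{2i}\fP$ and $\tau^{2i+1}\fP$ respectively. These primes are distinct, so
\begin{equation}\label{eq:psi}
\psi_\fP = \chi_\fP, \qquad \text{and} \qquad \psi_v = 0 \ \text{ for } v \nmid \fp.
\end{equation}

By (B), choose $\rho \in \Gal_{E(\mu_p)}$ with $\kappa(\rho) = \chi|_U$. The commutator $c := \rho t \rho^{-1} t^{-1}$ is trivial on $E$ because $\rho$ is, and trivial on $M$ because $t$ is. It satisfies $\kappa(c) = (1-t)\chi|_U$. Thus both
\[ g_1 := g \qquad \text{and} \qquad g_2 := cg \]
restrict to $\sigma$ on $M$ and to $\tau^2$ on $E$, and their $(p-1)$-th powers lie in $\Gal_{E(\mu_p)}$. Applying $\kappa$ to the identity
\[ (cg)^{p-1} = c \cdot (gcg^{-1}) \cdots (g^{p-2}cg^{-(p-2)}) \cdot g^{p-1} \]
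gives
\begin{equation}\label{eq:key}
\kappa(g_2^{p-1}) = \psi|_U + \kappa(g_1^{p-1}).
\end{equation}

The field $N := ME(\sqrt[p]{U})$ is finite and Galois over $K$. By (D), for $j = 1,2$ there is a prime $\fQ_j$ of $\overline{K}$ above $S \sm T$ which is unramified in $N/K$ with Frobenius $g_j|_N$. The prime $\fq_j$ of $E$ below it has residue degree $p-1$ over $K$, this being the order of $\tau^2$. Hence $\N\fq_j \equiv 1 \bmod p$, and the Frobenius of $\fQ_j$ in $N/E$ is $g_j^{p-1}|_N$. By (C) we obtain $\theta_j \in \widehat{J}$, supported at $\fq_j$, with $\theta_j|_U = \kappa(g_j^{p-1})$. Now \eqref{eq:key} says that
\[ \phi := \psi + \theta_1 - \theta_2 \]
vanishes on $U$.

By \eqref{eq:psi} we have $\phi_\fP = \chi_\fP \neq 0$, and $\phi_v = 0$ unless $v \mid \fp$ or $v \in \{\fq_1,\fq_2\}$. In particular $\phi_v = 0$ for all $v \in R_E \subseteq T_E$. So the extension $E'/E$ attached to $\phi$ by (A) has the required properties. If $Z/E_\fp$ is unramified, then $\chi$ and all its translates vanish on the local units, and hence so does $\phi_v$ for every $v \mid \fp$.
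\end{proof}

\section{Realization of local extensions}\label{sec:real}

We now prove Theorem \ref{thm:main}. Write $\fc := \fc_{\leq \ell}$. For a prime $\fp$ of $K$ put $\Lambda(\fp) := K_\fp(\fc)$ if $\fp \in S$, and $\Lambda(\fp) := K_\fp(\fc) \cap K_\fp^{\nr}$ otherwise. The case $\fp \in R$ and the inclusion $(K_S^R(\fc))_\fp \subseteq \Lambda(\fp)$ follow from the definitions. It remains to show that
\begin{equation}\label{eq:goal}
\Lambda(\fp) \subseteq (K_S^R(\fc))_\fp \qquad \text{for } \fp \notin R.
\end{equation}
We do this for every finite set $R$, whether or not it lies in $S$.

\subsection{Reduction steps}

\emph{Step 1.} Every group in $\fc_{\leq \infty}$ lies in $\fc_{\leq \ell}$ for some finite $\ell$, so we may assume $\ell < \infty$. Enlarging $M$ and lifting $\sigma$ only shrinks $P_{M/K}(\sigma)$. So we may also assume that $\mu_p \subseteq M$ for all $p \leq \ell$.

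\emph{Step 2.} Call a finite set $R$ \emph{separating} if $M \cap K_S^R(\fc) = K$. A finite set containing a separating set is separating. To prove \eqref{eq:goal} for a given $\fp$ we may add finitely many primes other than $\fp$ to $R$, since this only shrinks $K_S^R(\fc)$. Add one such prime from $P_{M/K}(\gamma)$ for each $\gamma \in \Gal_{M/K}$. Then every $\gamma$ acts trivially on $M \cap K_S^R(\fc)$. So we may assume that $R$ is separating.

\emph{Step 3.} The Galois group of $\Lambda(\fp)$ over $(K_S^R(\fc))_\fp$ is a pro-$\fc$-group. If it is non-trivial, it has a quotient of prime order $p \leq \ell$. Hence the theorem follows from the next claim.

\begin{claim}\label{claim}
Let $p \leq \ell$ be a rational prime, $R$ a separating set, $\fp \notin R$ and $\Omega := K_S^R(\fc)$. Then $\Omega_\fp$ has no cyclic extension of degree $p$ inside $\Lambda(\fp)$.
\end{claim}

We prove the claim by induction on $p$, for all $R$ and $\fp$ simultaneously. So fix $p,R,\fp,\Omega$ as in the claim, and assume that it holds for all rational primes smaller than $p$.

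\subsection{Construction of the field $E$}

\begin{lm}\label{lm:E}
Every finite Galois subextension $L/K$ of $\Omega/K$ is contained in a finite Galois subextension $E/K$ of $\Omega/K$ such that $E_\fp = L_\fp$ and $\Gal_{E/L}$ contains an element of order $2(p-1)$.
\end{lm}

\begin{proof}
Put $\Omega' := K_S^{R \cup \{\fp\}}(\fc) \subseteq \Omega$. We take $E = LF$ for a suitable finite Galois subextension $F/K$ of $\Omega'/K$. Then $E_\fp = L_\fp$ is automatic.

Let $p = 2$. Apply Section \ref{sec:recall} to the trivial extension $K/K$ and a large set $T$ containing $R$, $\fp$ and the primes ramified in $L$. As $S \sm T$ is infinite and $\widehat{U}$ is finite, there are two distinct primes in $S \sm T$ whose quadratic residue symbols agree on $U$. By (A), the difference of these symbols defines a quadratic extension $F/K$ which is split in $T$ and ramified exactly at these two primes. Thus $F \subseteq \Omega'$ and $F \not\subseteq L$, so $\Gal_{E/L}$ has order $2$.

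Let $p > 2$. Choose a finite prime $\fr \notin R \cup \{\fp\}$ of $K$ which splits completely in $L$. Let $W \subseteq \Lambda(\fr)$ be the unramified extension of $K_\fr$ of degree $2(p-1)$. The extension $W\Omega'_\fr/\Omega'_\fr$ is cyclic, and all prime factors of its degree are smaller than $p$. By the induction hypothesis, applied to $R \cup \{\fp\}$ and $\fr$, it is trivial. So we can choose $F$ with $W \subseteq F_\fr$. The decomposition group $\Gal_{E_\fr/K_\fr}$ then lies in $\Gal_{E/L}$ and has a cyclic quotient of order $2(p-1)$. Hence it contains an element of this order.
\end{proof}

\subsection{End of the proof}

Suppose that $\Omega_\fp$ has a cyclic extension of degree $p$ inside $\Lambda(\fp)$. It is defined at a finite level: there are a finite Galois subextension $L/K$ of $\Omega/K$ and a cyclic extension $Z/L_\fp$ of degree $p$ with
\[ Z \subseteq \Lambda(\fp) \qquad \text{and} \qquad Z \not\subseteq \Omega_\fp. \]
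If $\fp \notin S$, the first inclusion shows that $Z/L_\fp$ is unramified.

Take $E$ as in Lemma \ref{lm:E}, and $\tau \in \Gal_{E/L}$ of order $2(p-1)$. Since $E_\fp = L_\fp$, the group $\Gal_{E/L}$ acts freely on the primes of $E$ above $\fp$. Since $R$ is separating, $M \cap E = K$. So Proposition \ref{prop:two} gives a cyclic extension $E'/E$ of degree $p$ with $E'_\fp = Z$, completely split in $R$ and unramified outside $S$. The conjugates of $E'$ over $K$ are likewise cyclic of degree $p$ over $E$, completely split in $R$ and unramified outside $S$. Their compositum is Galois over $K$, and its group is an extension of $\Gal_{E/K}$ by a $p$-group, so it lies in $\fc$. Therefore $E' \subseteq \Omega$, and $Z = E'_\fp \subseteq \Omega_\fp$. This contradiction proves Claim \ref{claim}, and with it Theorem \ref{thm:main}. \qed

\begin{rem}
The induction step for an odd prime $p$ uses Claim \ref{claim} only for the prime divisors of $p-1$. Hence the theorem holds with $\fc_{\leq \ell}$ replaced by any full class $\fc'$ which contains $\bZ/(p-1)\bZ$ whenever it contains the group $\bZ/p\bZ$ of prime order. To see this, run the proof with $\fc = \fc' \cap \fc_{\leq \ell}$ and the primes $p$ for which $\bZ/p\bZ \in \fc$. Then take the union over all $\ell$, using that local Galois groups are solvable.
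\end{rem}

\end{document}
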